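\documentclass[a4paper,leqno,11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\tG}{\tilde{\mathbf{G}}}
\newcommand{\tT}{\tilde{\mathbf{T}}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title{On boundedness of slope subspaces without truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract } Mahnkopf proved that the slope $\le\beta$ subspace of the cohomology of an arithmetic subgroup of a split reductive group has bounded dimension as the irreducible coefficient module varies. We give a short proof. Modulo $p^r$, a lift of the Hecke operator to a finite cochain complex agrees with a matrix of bounded rank, and such a matrix has few eigenvalues of small valuation. The proof uses neither truncated modules nor integral cohomology. It gives an explicit bound and needs no level condition at $p$.

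\vspace{0.8cm}

\centerline{\bf\large Introduction}

\medskip

{\bf (0.1) } For ${\rm GL}_2$, the number of Hecke eigenvalues of a given slope is bounded independently of the weight. In slope $0$ this is due to Hida (cf.\ [Hi], chapter 7.2). In arbitrary slope it is predicted by the conjecture of Gouv\^ea and Mazur (cf.\ [G-M]). It was proven by Wan, building on work of Coleman, and by Buzzard, using group cohomology (cf.\ [W], [Bu]). Pande carried Buzzard's method over to imaginary quadratic fields (cf.\ [P]). Mahnkopf then treated all split reductive groups, under a level condition at $p$ (cf.\ [M1]). In the sequel [M2] he shortened his proof and showed that the bound can be taken polynomial in the slope.

\medskip

{\bf (0.2) } Our purpose is to give a simpler proof of the main theorem of [M1]. Let $\tG$ be a connected reductive $\QQ$-split group with maximal split torus $\tT$ and with $s$ positive roots. Let $\bG$ be its derived group, $\Gamma\le\bG(\ZZ)$ an arithmetic subgroup and $p$ a prime. We call $h\in\tT(\QQ)$ {\it strictly dominant} if $v_p(\alpha(h))\ge1$ for all simple roots $\alpha$. If $L_\lambda$ is the irreducible $\tG$-module of highest weight $\lambda$, then slopes on $H^i(\Gamma,L_\lambda(\QQ_p))$ are taken with respect to the normalized Hecke operator $\TT=\lambda(h)\,[\Gamma h\Gamma]$. Finally, we fix a resolution of $\ZZ$ by finitely generated free $\ZZ\Gamma$-modules and write $b_i$ for the rank of its $i$-th term.

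\medskip

{\bf Theorem } (cf.\ (3.2)). {\it Let $\beta\in\QQ_{\ge0}$ and $i\in\NN_0$, and put $r=\lfloor2\beta\rfloor+1$. Then
$$
\dim H^i(\Gamma,L_\lambda(\QQ_p))^{\le\beta}\le 2\,b_i\,r^s\,\#\bG(\ZZ/p^r\ZZ)
$$
for all dominant weights $\lambda$ and all strictly dominant $h$.}

\medskip

As in [M1], (6.6), the bound depends neither on $\lambda$ nor on $h$. The additional hypothesis $\Gamma\le K_*(p)$ made there is not needed. For example, the Theorem applies to $\Gamma=\bG(\ZZ)$.

\medskip

{\bf (0.3) } The Theorem follows at once from two statements, in which $r$ is any positive integer.

\medskip

{\bf Proposition A } (cf.\ (2.2) and (2.3)). {\it The characteristic polynomial of $\TT$ on $H^i(\Gamma,L_\lambda(\QQ_p))$ divides that of a matrix over $\ZZ_p$ which is congruent modulo $p^r$ to a matrix of rank at most $b_i\,r^s\,\#\bG(\ZZ/p^r\ZZ)$.}

\medskip

{\bf Proposition B } (cf.\ (3.1)). {\it If a square matrix over $\ZZ_p$ is congruent modulo $p^r$ to a matrix of rank at most $n$, then at most $2n$ of its eigenvalues have valuation $\le r/2$.}

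\medskip

The reason for Proposition A is the following. The Hecke operator is built from operators $\gamma u\gamma'$, where $\gamma,\gamma'\in\Gamma$ and $u=\lambda(h)h^{-1}$. Modulo $p^r$, the image of $u$ is spanned by at most $r^s$ vectors, and $\Gamma$ acts through the finite group $\bG(\ZZ/p^r\ZZ)$. So modulo $p^r$ all these operators take values in the span of boundedly many vectors.

\medskip

{\bf (0.4) } The closest earlier proof, and the simplest that we know of, is the one in [M2]. It replaces the isomorphisms between truncations used in [M1] by the finiteness theorem of Borel and Serre and a count of weights, and we take over both ideas. That proof still requires
\begin{itemize}
\item the truncating submodules of $L_\lambda(\ZZ_p)$ and their invariance under $K_*(p)$,
\item the Hecke action on the integral cohomology of these submodules,
\item a long exact sequence and the passage to torsion-free quotients,
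\item a comparison of elementary divisors, to which a lemma of Buzzard on Newton polygons is then applied.
\end{itemize}
None of these four steps occurs below, and Buzzard's lemma is replaced by Proposition B, which we prove in a few lines. Besides the basic formalism of group cohomology and Hecke operators, we quote only the three standard facts listed in (1.1). All three are also used in [M2]. The isomorphisms between truncations in [M1], (4.4), are a separate result which we neither use nor reprove.

\medskip

{\bf (0.5) } The other tools also have predecessors. Lifting Hecke operators to a finite complex is standard in the theory of overconvergent cohomology, where the coefficients are $p$-adic Banach modules (cf.\ [A-S], [U], [Ha]). Proposition B is a crude form of the inequality between the Newton and Hodge polygons of a matrix. For definite groups, direct estimates on the matrix of $U_p$ are used in this way in [W-X-Z] and [Y]. It is a classical observation that a principal congruence subgroup acts trivially on the reduced coefficients in all weights at once; see [C-E] for one application. What we add is the remark that these tools, applied on cochains, make invariant submodules and the level condition unnecessary.

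In (3.3), which is not needed for the Theorem, we show that a variant of the argument gives the growth estimate $O(\beta^s)$ of [M2], again for every $\Gamma$.

\section{Irreducible representations modulo $p^r$}

{\bf (1.1) Notations. } We keep the notations of (0.2). The group $\bG$ carries its Chevalley $\ZZ$-structure, $\alpha_1,\ldots,\alpha_s$ are the positive roots, and $x_\alpha$ is the root vector for $\alpha$ in a Chevalley basis. The height $\hgt(\nu)$ of an element $\nu$ of the root lattice is the sum of its coordinates with respect to the simple roots. The valuation $v_p$ on $\bar\QQ_p$ satisfies $v_p(p)=1$.

If $A,B$ are endomorphisms of a free $\ZZ_p$-module $M$ of finite rank, then $A\equiv B\pmod{p^r}$ means $A-B\in p^r\End(M)$. The rank of $A$ is its rank on $M\otimes\QQ_p$. Eigenvalues are taken in $\bar\QQ_p$ and counted with algebraic multiplicity.

We fix a dominant weight $\lambda\in X(\tT)$, a strictly dominant $h$ and an integer $r\ge1$. We write $V=L_\lambda(\QQ_p)$, we choose a highest weight vector $v_\lambda$, and we denote the weight spaces by $V(\mu)$. A group element and the operator by which it acts on $V$ are denoted by the same letter. We quote the following facts.

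\begin{itemize}
\item[(F1)] $V$ is spanned by the vectors $x_{-\alpha_1}^{n_1}\cdots x_{-\alpha_s}^{n_s}v_\lambda$ with $n_j\in\NN_0$. Such a vector lies in $V(\lambda-\sum_jn_j\alpha_j)$ (cf.\ [Hu], Theorem 20.2).

\item[(F2)] $V$ contains a $\ZZ_p$-lattice $L$ such that $L=\bigoplus_\mu (L\cap V(\mu))$ and such that the action of $\bG$ comes from a morphism of $\ZZ_p$-group schemes $\bG\to{\bf GL}(L)$ (cf.\ [Hu], Theorem 27.1, and [B], section 4.3). In particular, $\bG(\ZZ_p)$ preserves $L$ and acts on $L/p^rL$ through the finite group $\bG(\ZZ/p^r\ZZ)$.

\item[(F3)] The trivial $\Gamma$-module $\ZZ$ has a resolution $F_\bullet$, possibly of infinite length, in which each $F_i$ is a free $\ZZ\Gamma$-module of finite rank $b_i$. (See [B-S], section 11.1, for a torsion-free subgroup of finite index, and [Br], VIII.4.5 and VIII.5.1, for the passage to $\Gamma$.)
\end{itemize}

\bigskip

{\bf (1.2) The normalized action of $h$. } We set
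$$
u=\lambda(h)\,h^{-1}\in\End(V).
$$
Let $E\in\End(V)$ be the projection which is the identity on $V(\mu)$ if $\hgt(\lambda-\mu)<r$ and zero on all other weight spaces. By (F2), $E$ preserves $L$.

\medskip

{\bf Lemma. } {\it The operator $u$ preserves $L$, and we have
$$
u\equiv Eu\pmod{p^r},\qquad \rk E\le r^s.
$$}

{\it Proof. } By (F1), for each weight $\mu$ of $V$ the difference $\lambda-\mu$ is a sum of $\hgt(\lambda-\mu)$ simple roots. Hence $u$ acts on $V(\mu)$ by a scalar $\lambda(h)/\mu(h)$ of valuation at least $\hgt(\lambda-\mu)$. Since $L$ is the direct sum of its weight spaces, $u$ preserves $L$ and the congruence holds. The image of $E$ is spanned by those vectors in (F1) for which $\sum_jn_j\hgt(\alpha_j)<r$. This forces $0\le n_j<r$ for all $j$, so there are at most $r^s$ of them. \hfill$\Box$

\section{The Hecke operator on cochains}

{\bf (2.1) The normalized Hecke operator. } Let $P_\bullet$ be the standard resolution of $\ZZ$, so that $P_i=\ZZ[\Gamma^{i+1}]$ and $\Hom_\Gamma(P_\bullet,V)$ is the complex of homogeneous cochains. We write $\Gamma h\Gamma$ as a finite disjoint union of cosets $\Gamma h\gamma_j$ with $\gamma_j\in\Gamma$. For $\eta\in\Gamma$ we define $\rho_j(\eta)\in\Gamma$ by requiring that $h\gamma_j\eta=\rho_j(\eta)h\gamma_{j'}$ for some $j'$. The normalized Hecke operator is the endomorphism of the complex $\Hom_\Gamma(P_\bullet,V)$ given by
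$$
(\TT c)(\eta_0,\ldots,\eta_i)=\sum_j\gamma_j^{-1}u\;c(\rho_j(\eta_0),\ldots,\rho_j(\eta_i)).\leqno(1)
$$
This is the usual action of the double coset (cf.\ [K-P-S], p.~227) multiplied by $\lambda(h)$, as in [M1], (5.2) and (5.3). The slope $\le\beta$ subspace $H^i(\Gamma,V)^{\le\beta}$ is the largest $\TT$-stable subspace of $H^i(\Gamma,V)$ on which all eigenvalues have valuation $\le\beta$. Its dimension is the number of eigenvalues of $\TT$ on $H^i(\Gamma,V)$ of valuation $\le\beta$.

\medskip

From now on we fix the degree $i$ and write $b=b_i$.

\bigskip

{\bf (2.2) Lemma. } {\it There is an endomorphism $X$ of $V^b$ with the following properties.

\smallskip

1.) The characteristic polynomial of $\TT$ on $H^i(\Gamma,V)$ divides that of $X$.

\smallskip

2.) If $X$ is written as a $b\times b$ matrix over $\End(V)$, then every entry is a $\ZZ$-linear combination of operators $\gamma u\gamma'$ with $\gamma,\gamma'\in\Gamma$. In particular, $X$ preserves $L^b$.}

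\medskip

{\it Proof. } Since $F_\bullet$ and $P_\bullet$ are both free resolutions of $\ZZ$, there are $\ZZ\Gamma$-linear chain maps $\varphi:F_\bullet\to P_\bullet$ and $\psi:P_\bullet\to F_\bullet$ which are homotopy inverse to each other. Evaluation on a basis of $F_i$ identifies $\Hom_\Gamma(F_i,V)$ with $V^b$. We let $X$ be the degree $i$ component of the endomorphism $\varphi^*\circ\TT\circ\psi^*$ of the complex $\Hom_\Gamma(F_\bullet,V)$.

1.) The map $X$ preserves cocycles and coboundaries. Since $\varphi^*$ and $\psi^*$ induce mutually inverse maps on cohomology, $X$ induces on the quotient of these two subspaces an operator conjugate to $\TT$ on $H^i(\Gamma,V)$. This gives the divisibility.

2.) Let $v=(v_1,\ldots,v_b)\in V^b$. Each value of the cochain $\psi^*v$ has the form $\sum_ka_kv_k$, with $a_k\in\ZZ\Gamma$ independent of $v$. By equation (1), each value of $\TT\psi^*v$ therefore has the form $\sum_{j,k}\gamma_j^{-1}u\,a_{jk}v_k$, with $a_{jk}\in\ZZ\Gamma$ independent of $v$. Finally, $\varphi$ sends each basis element of $F_i$ to a finite $\ZZ$-linear combination of elements of $\Gamma^{i+1}$. So each coordinate of $Xv$ is a fixed $\ZZ$-linear combination of such values. \hfill$\Box$

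\bigskip

{\bf (2.3) Proposition. } {\it There is $Y\in\End(L^b)$ such that
$$
X\equiv Y\pmod{p^r},\qquad \rk Y\le b\,r^s\,\#\bG(\ZZ/p^r\ZZ).
$$}

{\it Proof. } Let $\Sigma\subseteq\Gamma$ be a set of representatives for the image of $\Gamma$ in $\bG(\ZZ/p^r\ZZ)$. If $\sigma\in\Sigma$ represents $\gamma$, then (F2) and (1.2) Lemma give
$$
\gamma u\gamma'\equiv\sigma Eu\gamma'\pmod{p^r}.
$$
We obtain $Y$ by making this replacement in every term of every entry of $X$. All entries of $Y$ then map $V$ into the subspace $W=\sum_{\sigma\in\Sigma}\sigma EV$, which has dimension at most $r^s\,\#\Sigma$. Hence the image of $Y$ lies in $W^b$, and the bound on the rank follows. \hfill$\Box$

\section{Bounds for slope subspaces}

{\bf (3.1) Eigenvalues of small valuation. } The remaining step is linear algebra.

\medskip

{\bf Proposition. } {\it Let $X$ and $Y$ be square matrices over $\ZZ_p$ with $X\equiv Y\pmod{p^r}$ and $\rk Y\le n$. Then $X$ has at most $2n$ eigenvalues of valuation $\le r/2$.}

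\medskip

{\it Proof. } Let $\xi_1,\ldots,\xi_d$ be these eigenvalues. We may assume $d>n$. Write $X=Y+p^rZ$ with $Z$ integral, and expand a $d\times d$ minor of $X$ by linearity in each column. The terms with more than $n$ columns from $Y$ vanish. Every other term has at least $d-n$ columns from $p^rZ$. Thus all entries of the matrix $\bigwedge^dX$ are divisible by $p^{r(d-n)}$, and so all its eigenvalues have valuation at least $r(d-n)$. Putting $X$ in triangular form over $\bar\QQ_p$ shows that $\xi_1\cdots\xi_d$ is one of these eigenvalues. Therefore
$$
r(d-n)\le v_p(\xi_1\cdots\xi_d)\le dr/2,
$$
that is, $d\le2n$. \hfill$\Box$

\bigskip

{\bf (3.2) Theorem. } {\it Let $\Gamma\le\bG(\ZZ)$ be any arithmetic subgroup, let $\beta\in\QQ_{\ge0}$ and $i\in\NN_0$, and put $r=\lfloor2\beta\rfloor+1$. Then
$$
\dim H^i(\Gamma,L_\lambda(\QQ_p))^{\le\beta}\le 2\,b_i\,r^s\,\#\bG(\ZZ/p^r\ZZ)
$$
for all dominant weights $\lambda$ and all strictly dominant $h$.}

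\medskip

{\it Proof. } Since $\beta\le r/2$, (2.2) Lemma shows that the left hand side is at most the number of eigenvalues of $X$ of valuation $\le r/2$. By (2.3) Proposition and (3.1) Proposition, this number is at most the right hand side. \hfill$\Box$

\bigskip

{\bf (3.3) Supplement: growth in $\beta$. } A different choice of $Y$ gives a bound which is polynomial in $\beta$. Choose $t\in\tT(\bar\QQ)$ with $\alpha(t)=p$ for all simple roots $\alpha$. Its image in the adjoint group is $\QQ$-rational, so $\theta(g)=t^{-1}gt$ is an automorphism of $\bG$ defined over $\QQ$. The subgroup
$$
K=\{g\in\bG(\ZZ_p):\ \theta(g)\in\bG(\ZZ_p)\}
$$
is open in the compact group $\bG(\ZZ_p)$. Hence the index $q=[\Gamma:\Gamma\cap K]$ is finite. It does not depend on $\lambda$, $h$ or $r$.

The group $K_*(p)$ of [M1] is generated by the root elements $x_\alpha(a)=\exp(ax_\alpha)$, where $\alpha$ is any root and $a\in\ZZ_p\cap p^{\hgt(\alpha)}\ZZ_p$. Since $\theta(x_\alpha(a))=x_\alpha(p^{-\hgt(\alpha)}a)$, we have $K_*(p)\le K$. (This is in essence the computation behind [M1], (1.4).) Thus $q=1$ under the level condition of [M1] and [M2].

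\medskip

{\bf Proposition. } {\it In the situation of (3.2) we also have
$$
\dim H^i(\Gamma,L_\lambda(\QQ_p))^{\le\beta}\le2\,b_i\,q\,(2\beta+1)^s.
$$}

{\it Proof. } The operator $\delta=\lambda(t)t^{-1}$ acts on $V(\mu)$ by $p^{\hgt(\lambda-\mu)}$. So $\delta$ preserves $L$ and $\delta\equiv\delta E\pmod{p^r}$. By the proof of (1.2) Lemma, $u\delta^{-1}$ also preserves $L$. For $k\in K$ we have $\delta k=\theta(k)\delta$, and $\theta(k)$ preserves $L$. Hence
$$
uk=(u\delta^{-1})\,\theta(k)\,\delta\equiv(u\delta^{-1})\,\theta(k)\,\delta E=ukE\pmod{p^r}.
$$
Let $\sigma_1,\ldots,\sigma_q$ represent the cosets $(\Gamma\cap K)\backslash\Gamma$. In each term $\gamma u\gamma'$ of each entry of $X$ we write $\gamma'=k\sigma_l$ with $k\in\Gamma\cap K$, and we replace the term by $\gamma ukE\sigma_l$. This yields $Y\in\End(L^b)$ with $X\equiv Y\pmod{p^r}$. All entries of $Y$ vanish on $\bigcap_l\ker(E\sigma_l)$, which has codimension at most $q\,r^s$ in $V$. Therefore $\rk Y\le b\,q\,r^s$. The claim now follows from (2.2) Lemma and (3.1) Proposition, because $2\beta\le r\le2\beta+1$. \hfill$\Box$

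\bigskip
\bigskip

{\Large\bf References}

\medskip

[A-S] Ash, A., Stevens, G., $p$-adic deformations of arithmetic cohomology, preprint 2008

[B] Borel, A., Properties and linear representations of Chevalley groups, in: Seminar on algebraic groups and related finite groups, LNM {\bf 131}, Springer 1970

[B-S] Borel, A., Serre, J.-P., Corners and arithmetic groups, Comment. Math. Helv. {\bf 48} (1973) 436--491

[Br] Brown, K., Cohomology of groups, GTM {\bf 87}, Springer 1982

[Bu] Buzzard, K., Families of modular forms, J. Th\'eor. Nombres Bordeaux {\bf 13} (2001) 43--52

[C-E] Calegari, F., Emerton, M., The Hecke algebra $T_k$ has large index, arXiv:math/0311367

[G-M] Gouv\^ea, F., Mazur, B., Families of modular eigenforms, Math. Comp. {\bf 58} (1992) 793--805

[Ha] Hansen, D., Universal eigenvarieties, trianguline Galois representations, and $p$-adic Langlands functoriality, arXiv:1412.1533

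[Hi] Hida, H., Elementary theory of $L$-functions and Eisenstein series, Cambridge University Press 1993

[Hu] Humphreys, J., Introduction to Lie algebras and representation theory, Springer 1972

[K-P-S] Kuga, M., Parry, W., Sah, C., Group cohomology and Hecke operators, in: Manifolds and Lie groups, Birkh\"auser 1981, 223--266

[M1] Mahnkopf, J., On truncation of irreducible representations of Chevalley groups, J. Number Theory (2013), arXiv:1107.3549

[M2] Mahnkopf, J., On truncation of irreducible representations of Chevalley groups II, arXiv:1312.1917

[P] Pande, A., Local constancy of dimensions of Hecke eigenspaces of automorphic forms, J. Number Theory {\bf 129} (2009) 15--27

[U] Urban, E., Eigenvarieties for reductive groups, Ann. of Math. {\bf 174} (2011) 1685--1784

[W] Wan, D., Dimension variation of classical and $p$-adic modular forms, Invent. Math. {\bf 133} (1998) 449--463

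[W-X-Z] Wan, D., Xiao, L., Zhang, J., Slopes of eigencurves over boundary disks, arXiv:1407.0279

[Y] Ye, L., Slopes in eigenvarieties for definite unitary groups, arXiv:2004.12490

\end{document}
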